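\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\tilde H}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jo}{\langle\xi_1\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Subsonic flow past planar wings: the Kutta condition and well-posedness of the Possio and lifting-surface equations}
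\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the integral equation that determines the pressure on a thin wing in unsteady subsonic flow: Possio's equation in two dimensions and K\"ussner's lifting-surface equation in three. We prove that it has exactly one solution satisfying the Kutta condition, at every subsonic Mach number and every non-zero Laplace parameter $\lambda$ with $\Rea\lambda\ge0$, provided that the leading and trailing edges do not meet. The edges may be fractal. For $\Rea\lambda>0$ we prove existence for every bounded open planform, and uniqueness among solutions with bounded potential for a class containing all polygonal and all convex planforms. The solution obeys an explicit bound that is independent of the planform, the Mach number and $\Ima\lambda$. The proofs rest on a Fourier-transform coercivity argument from the theory of acoustic scattering by planar screens. As an application we prove finite-energy well-posedness for an elastic plate with free edges coupled to a three-dimensional subsonic flow.
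\end{abstract}

\section{Introduction}
Our subject is the linearised theory of unsteady compressible flow past a thin wing. The sound speed is $1$, and the undisturbed flow has Mach number $0<M<1$ in the $x_1$ direction. Points of space are written $(x,z)\in\R^d\times\R$, with $d=1$ or $2$. The wing occupies a non-empty bounded open subset $\Gamma$ of the plane $z=0$, its \emph{planform}. The lifting part of the velocity potential is odd in $z$ and satisfies
\begin{equation}\label{eq:pde}
\begin{gathered}
(\partial_t+M\partial_1)^2\phi=\Delta\phi\quad\text{for }z>0,\\
\partial_z\phi=-w\ \text{ on }\Gamma,\qquad
(\partial_t+M\partial_1)\phi=0\ \text{ on }\R^d\setminus\overline\Gamma .
\end{gathered}
\end{equation}
The \emph{downwash} $w$ is given. The unknown of interest is the trace $p$ of $(\partial_t+M\partial_1)\phi$ on $z=0$, which is proportional to the pressure jump across the wing.

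Take the time dependence to be $\re^{\lambda t}$, where $\lambda=\sigma+\ri\omega$ and $\sigma>0$. Fourier transformation in $x$ gives $\hat\phi=s^{-1}\hat p\,\re^{-\mu z}$ and $-\partial_z\hat\phi|_{z=0}=K\hat p$, where
\begin{equation}\label{eq:symbols}
s:=\lambda+\ri M\xi_1,\qquad \mu:=(s^2+|\xi|^2)^{1/2}\quad(\Rea\mu>0),\qquad K=K_\lambda:=\mu/s.
\end{equation}
We use the same letter for a symbol and its Fourier multiplier. For $\sigma=0$ and $\omega\ne0$, $K$ means the distributional limit as $\sigma\downarrow0$ (see \S\ref{sec:harmonic}). Thus \eqref{eq:pde} reduces to the following problem, in which $X$ is the space of finite-energy pressures on $\Gamma$ defined in \S\ref{sec:spaces}.

\begin{defn}[Problem $\sL$]
Given $w\in H^{1/2}(\Gamma)$, find $p\in X$ such that $Kp=w$ in $\Gamma$.
\end{defn}

\begin{example}
A wing with vertical displacement $u(x)\re^{\lambda t}$ has $w=-(\lambda+M\partial_1)u$. When $d=1$ and $\Gamma=(-1,1)$, problem $\sL$ is Possio's equation \cite{Po}, in the Fourier form due to Balakrishnan \cite{Ba03}. When $d=2$ it is K\"ussner's lifting-surface equation \cite{Ku}.
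\end{example}

Problem $\sL$ does not determine the circulation. The classical remedy is the \emph{Kutta condition}, which allows $p$ to be singular at the leading edge but not at the trailing edge. The question is whether the resulting problem is uniquely solvable.

\subsection{Main results and outline of the paper}
We prove the following.
\begin{enumerate}[(i)]
\item If the leading and trailing edges do not meet, there is exactly one solution satisfying the Kutta condition, for every $\lambda\neq0$ with $\sigma\ge0$ (Theorem \ref{thm:notips}). This settles the solvability problem for Possio's equation (Corollary \ref{cor:possio}). It also covers rectangular, swept, tapered, serrated and tandem wings.
\item For $\sigma>0$ such a solution exists on every planform, with a bound depending on $\sigma$ alone (Theorem \ref{thm:exist}). For bounded downwash it has bounded potential, and it is the only such solution on a class of planforms that includes delta and elliptic wings (Theorem \ref{thm:tips}).
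\item For the planforms in (i), the flow coupled to an elastic plate, which may have free edges, generates a strongly continuous semigroup on the energy space (Theorem \ref{thm:plate}).
\end{enumerate}
We do not treat $\lambda=0$, or $\sigma=0$ when the edges meet, and we do not prove uniqueness for completely arbitrary planforms.

The main idea comes from Chandler-Wilde and Hewett \cite{CWH}, who built on work of Ha-Duong \cite{HD90,HD92}. On a flat screen the acoustic boundary integral operators are restrictions of Fourier multipliers whose values lie in a sector. They are therefore coercive on every bounded open set, however rough. Up to a constant factor, $\mu$ is the hypersingular symbol of \cite{CWH} with the wavenumber replaced by $\ri s$.

The symbol $K$ is a borderline case for this argument, since it has positive real part but lies in no smaller sector. We apply the argument to $K+\eps\mu$, and show that the limit $\eps\to0$ selects the Kutta condition. The two edges are distinguished by one-sided averages along streamlines. These preserve supports near one type of edge and rotate the symbol in the favourable direction.

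Function spaces and planforms are described in \S\ref{sec:spaces}, and the well-posed problems are stated in \S\ref{sec:problems}. Coercivity is proved in \S\ref{sec:coercivity} and the Kutta condition is analysed in \S\ref{sec:kutta}. Wings whose edges meet are treated in \S\ref{sec:tips}, the case $\sigma=0$ in \S\ref{sec:harmonic}, and flexible wings in \S\ref{sec:plate}.

\subsection{Motivation and background}
The equations of Possio and K\"ussner date from 1938 and 1940. They underlie flutter calculations, for instance through the doublet-lattice method \cite{AR}. Balakrishnan made the solvability of Possio's equation a central problem of mathematical aeroelasticity \cite{Ba03,Ba12,BS}. That equation is a lower-order perturbation of the finite Hilbert transform, which can be inverted explicitly. The results we know of use this fact to treat restricted parameter ranges, reduced equations, or values of $\lambda$ outside an exceptional set \cite{Ba12,Pol,Sh}. An exceptional value with $\sigma\ge0$ would be a self-sustained flow around a motionless rigid wing, and result (i) excludes this.

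No comparable inversion formula is available for a finite wing, and we know of no earlier existence and uniqueness theorem for the unsteady compressible problem on a general class of planforms. Lasiecka and Webster \cite{LW} proved well-posedness of a flow--plate system with Kutta--Joukowski conditions under a trace regularity hypothesis. They verified the hypothesis for two-dimensional flows, and linked the three-dimensional case to the invertibility of an analogue of the finite Hilbert transform. Three-dimensional flows and free plate edges are among the open problems discussed in \cite{CDLW}. Result (iii) covers both, for the linear system, with no such hypothesis.

Some of our other tools also have precedents. The energy inequality \eqref{eq:energy} is a form of the classical balance between work, wake energy and leading-edge suction \cite{Ga}. The term $\eps\mu$ resembles the viscous damping used for growing cracks in \cite{DML}. The exponential factor in \S\ref{sec:tips} is that of the Prandtl--Glauert transformation. The use of an $H^{-1/2}$ bound on $p$ to control the flow--plate coupling comes from \cite{CLW}.

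\section{Function spaces and planforms}\label{sec:spaces}
\subsection{Definitions}
Let $\jx:=(1+|\xi|^2)^{1/2}$. With the unitary Fourier transform, we use on $H^t(\R^d)$ the norms
\[
\|u\|_{t,\sigma}^2:=\int(\sigma^2+|\xi|^2)^t|\hat u|^2\,\rd\xi,\qquad \|u\|_t:=\|u\|_{t,1},
\]
and the pairing $\langle u,v\rangle:=\int\hat u\,\overline{\hat v}\,\rd\xi$. The space $\tH^t(\Gamma)$ is the closure of $\scrD(\Gamma):=C_0^\infty(\Gamma)$ in $H^t(\R^d)$. The space $H^t(\Gamma)$ consists of restrictions to $\Gamma$, and its quotient norms are denoted in the same way. For every open $\Gamma$, the pairing identifies $H^{-t}(\Gamma)$ isometrically with the dual of $\tH^t(\Gamma)$ \cite[Theorem 2.1]{CWH}.

Let $X$ be the completion of $\scrD(\Gamma)$ in the norm
\[
\|p\|_X^2:=\int\jx\jo^{-2}|\hat p|^2\,\rd\xi .
\]
Then $\tH^{1/2}(\Gamma)\subset X\subset\tH^{-1/2}(\Gamma)$. Multiplication by a smooth function is bounded on $X$, because $\chi(1+\partial_1)g=(1+\partial_1)(\chi g)-g\,\partial_1\chi$.

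For $\sigma>0$ we call $\gamma:=s^{-1}p$ the \emph{potential} of $p$. It is the convolution of $p$ in $x_1$ with $M^{-1}\re^{-\lambda x_1/M}1_{x_1>0}$, and $\|\gamma\|_{1/2}$ is equivalent to $\|p\|_X$. Thus $\|p\|_X<\infty$ says that $\phi$ has finite energy.

Constants $C,c>0$ may depend on $\lambda$, $M$, $\Gamma$ and fixed cut-off functions, but not on the data or on the small parameters $\eps$ and $h$. If $\chi\in\scrD(\R^d)$ and $b$ is a symbol with $|\nabla b|\le C\jx^k$, $k\ge0$, then
\begin{equation}\label{eq:comm}
\|[b,\chi]u\|_t\le C\|u\|_{t+k},\qquad t\in\R .
\end{equation}
This follows by applying the inequalities of Peetre and Young to the kernel $\hat\chi(\xi-\eta)(b(\xi)-b(\eta))$.

\subsection{Edges and tips}
\begin{defn}\label{def:edges}
A point of $\overline\Gamma$ is \emph{leading} if there are an open ball $B$ containing it and a $\delta>0$ such that $x+te_1\in\Gamma$ for all $x\in\Gamma\cap B$ and $0\le t\le\delta$. It is \emph{trailing} if the same holds with $x-te_1$. A point that is neither is a \emph{tip}.

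For $d=2$, let $E\subset\R$ be the set of $x_2$-coordinates of the tips. The tips are \emph{negligible} if
\[
\inf\{\|v\|_{H^{1/2}(\R)}:\ v\ge1\text{ in a neighbourhood of }E\}=0 .
\]
\end{defn}

Interior points are both leading and trailing, as are the points of an open side edge parallel to the flow. The tips form a compact subset of $\partial\Gamma$. They are negligible exactly when $E$ has zero logarithmic capacity, and in particular when $E$ is finite.

\begin{example}
A finite union of intervals with disjoint closures has no tips. For $d=2$, let
\[
\Gamma=\{x:\ x_-(x_2)<x_1<x_+(x_2),\ |x_2|<\ell\},
\]
where $x_-<x_+$ are bounded and continuous on $(-\ell,\ell)$. Then $E\subset\{\pm\ell\}$. There are no tips at all if $x_\pm$ extend continuously to $[-\ell,\ell]$ with $x_-<x_+$. The graphs of $x_\pm$ may be fractal. Every convex planform has negligible tips, and so does every polygonal one, whose tips lie among its vertices.
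\end{example}

\begin{defn}[Kutta condition]
The space $\cK$ consists of those $p\in X$ such that every trailing point of $\partial\Gamma$ has a neighbourhood $B$ with $\chi p\in\tH^{1/2}(\Gamma)$ for all $\chi\in\scrD(B)$.
\end{defn}

So at a trailing edge we impose on the pressure the finite-energy condition that is elsewhere imposed on the potential. The space $\cK$ does not depend on $\lambda$ and is invariant under multiplication by smooth functions.

\subsection{Averaging along streamlines}
For $\sigma\ge0$ and $0<h\le1$, let $R_h:=(1+hs)^{-1}$, that is,
\begin{equation}\label{eq:R}
R_hg=\frac1h\int_0^\infty\re^{-t/h-\lambda t}g(\cdot-Mte_1)\,\rd t .
\end{equation}
This operator moves supports downstream, and its adjoint moves them upstream. It converges strongly to the identity on every $H^t(\R^d)$ as $h\to0$. Given $\delta>0$, write $R_h=R_h'+R_h''$ by splitting the integral at $t=\delta$. The tail $R_h''$ is $\re^{-\delta/h-\lambda\delta}R_h$ composed with a translation. Hence the symbols satisfy
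\begin{equation}\label{eq:Rbounds}
|R_h|\le1,\qquad \jo|R_h|\le Ch^{-1},\qquad \jo|R_h''|\le Ch^{-1}\re^{-\delta/h}.
\end{equation}

\begin{lem}\label{lem:average}
Let $p\in\cK$, and let $\theta\in C^\infty(\R^d)$ vanish near the tips. Then
\[
R_h(\theta p)=q_h+e_h,\qquad q_h\in\tH^{1/2}(\Gamma),\qquad \|e_h\|_{1/2}\to0\ \text{ as }h\to0 .
\]
\end{lem}
\begin{proof}
A partition of unity on $\overline\Gamma\cap\supp\theta$ writes $\theta p$ as a finite sum of terms $\chi p$ of two kinds. Either $\chi$ is supported near a trailing point and $\chi p\in\tH^{1/2}(\Gamma)$, or $\chi$ is supported in the ball of a leading point.

In the first case $R_h(\chi p)-\chi p\to0$ in $H^{1/2}$. In the second, take $p_j\in\scrD(\Gamma)$ converging to $p$ in $X$, and take $\delta$ from Definition \ref{def:edges}. Then $R_h'(\chi p_j)\in\scrD(\Gamma)$. By \eqref{eq:Rbounds}, $R_h'(\chi p)\in\tH^{1/2}(\Gamma)$ and $\|R_h''(\chi p)\|_{1/2}\le Ch^{-1}\re^{-\delta/h}\|p\|_X$.
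\end{proof}

The proof also gives, with the sum taken over the terms of the first kind,
\begin{equation}\label{eq:eh}
\|e_h\|_{1/2}\le C\|p\|_X+2\sum\|\chi p\|_{1/2},\qquad 0<h\le1 .
\end{equation}

\section{Lifting-surface problems}\label{sec:problems}
We supplement problem $\sL$ in two stages. The second is used only when there are tips.

\begin{defn}[Problem $\sL'$]
Given $w\in H^{1/2}(\Gamma)$, find $p\in\cK$ such that $Kp=w$ in $\Gamma$.
\end{defn}

\begin{defn}[Problem $\sL''$]
Given $\sigma>0$ and $w\in H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$, find a solution of problem $\sL'$ whose potential is bounded.
\end{defn}

\begin{thm}\label{thm:exist}
Let $\Gamma$ be any bounded open set and let $\sigma>0$. Then problem $\sL'$ has a solution satisfying
\begin{equation}\label{eq:energy}
\int\Rea K\,|\hat p|^2\,\rd\xi\le\Rea\langle w,p\rangle
\end{equation}
and
\begin{equation}\label{eq:bound}
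\|p\|_{-1/2,\sigma}\le\sigma^{-1}\|w\|_{1/2,\sigma}.
\end{equation}
If $w$ is bounded, this solution also solves problem $\sL''$.
\end{thm}

\begin{thm}\label{thm:notips}
Suppose that $\Gamma$ has no tips. For every $\lambda\ne0$ with $\sigma\ge0$, problem $\sL'$ has exactly one solution $p=\cS_\lambda w$, and $\cS_\lambda:H^{1/2}(\Gamma)\to X$ is bounded.
\end{thm}

\begin{thm}\label{thm:tips}
Suppose that $d=2$, the tips of $\Gamma$ are negligible, and $\sigma>0$. Then problem $\sL''$ has exactly one solution $p=\cS_\lambda w$, and $\cS_\lambda$ extends by continuity to a bounded operator $H^{1/2}(\Gamma)\to X$.
\end{thm}

For an aerofoil, Theorem \ref{thm:notips} takes the following classical form.

\begin{cor}\label{cor:possio}
Let $\Gamma=(-1,1)$, $\lambda\ne0$, $\sigma\ge0$ and $w\in H^{1/2}(\Gamma)$. Possio's equation has exactly one solution in $\bigcup_{r>1}L^r(\Gamma)$ that is square integrable near $x=1$. It has the form
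\[
p(x)=c_L\sqrt{\frac{1-x}{1+x}}+p_0(x),\qquad c_L\in\mathbb{C},\quad p_0\in\tH^{1/2}(\Gamma),
\]
and so lies in $L^r(\Gamma)$ for all $r<2$. If $w\in H^t(\Gamma)$ for some $t>1/2$, then $p(x)\to0$ as $x\uparrow1$.
\end{cor}

Since \eqref{eq:bound} is uniform in $\omega$, it passes to the time domain.

\begin{cor}\label{cor:time}
Let $\Gamma$ be as in Theorem \ref{thm:notips} or \ref{thm:tips}. Then $\cS_\lambda$ is holomorphic in $\Rea\lambda>0$. It is the transfer function of a causal map $w\mapsto p$ satisfying, for every $\sigma>0$,
\[
\int_0^\infty\re^{-2\sigma t}\|p(t)\|_{-1/2,\sigma}^2\,\rd t\le\frac1{\sigma^2}\int_0^\infty\re^{-2\sigma t}\|w(t)\|_{1/2,\sigma}^2\,\rd t .
\]
\end{cor}

\section{Fourier symbols and coercivity}\label{sec:coercivity}
In \S\S\ref{sec:coercivity}--\ref{sec:tips} we assume that $\sigma>0$, and we write $\tau:=\Ima s=\omega+M\xi_1$. We shall need our results for a second symbol besides $\mu$, so we isolate the properties used.

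\begin{defn}
A smooth symbol $\mu$ is \emph{admissible} if
\[
|\nabla\mu|+|\Ima\mu|\le C,\qquad \Rea\mu\ge c\jx,\qquad \Rea(\mu\bar s)\ge c\jx .
\]
\end{defn}

For any admissible $\mu$ we put $K=\mu/s$. Then $K:X\to H^{-1/2}(\R^d)$ is bounded. Also $\Rea K\,|\hat p|^2=\Rea(\mu\bar s)|\hat\gamma|^2$, so that
\begin{equation}\label{eq:ReK}
c\|p\|_X^2\le\int\Rea K\,|\hat p|^2\,\rd\xi\le C\|p\|_X^2 .
\end{equation}

\begin{lem}\label{lem:symbol}
The symbol $\mu$ in \eqref{eq:symbols} is admissible, and
\begin{equation}\label{eq:lower}
\Rea K\ge\sigma(\sigma^2+|\xi|^2)^{-1/2}.
\end{equation}
\end{lem}
\begin{proof}
Let $a:=\Rea\mu$. The imaginary and real parts of $\mu^2=s^2+|\xi|^2$ give
\[
\Ima\mu=\sigma\tau/a,\qquad a^2+\tau^2(1-\sigma^2/a^2)=\sigma^2+|\xi|^2 .
\]
The left side of the second identity increases with $a$ and equals $\sigma^2$ at $a=\sigma$. Hence $\sigma\le a\le(\sigma^2+|\xi|^2)^{1/2}$. Moreover $a^2\ge|\xi|^2-\tau^2$, and since $M<1$ it follows that $a\ge c\jx$. Thus $\Ima\mu$ and $\nabla\mu=\nabla(\mu^2)/(2\mu)$ are bounded. Finally
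\[
\Rea(\mu\bar s)=\sigma(a^2+\tau^2)/a ,
\]
which is at least $\sigma a$ and at least $\sigma|s|^2/a$. The first bound gives admissibility and the second gives \eqref{eq:lower}.
\end{proof}

\begin{lem}\label{lem:reg}
Let $\mu$ be admissible, $w\in H^{1/2}(\Gamma)$ and $0<\eps\le1$. There is a unique $p_\eps\in\tH^{1/2}(\Gamma)$ with
\begin{equation}\label{eq:reg}
(K+\eps\mu)p_\eps=w\quad\text{in }\Gamma .
\end{equation}
It satisfies \eqref{eq:energy} and
\begin{equation}\label{eq:regbound}
\|p_\eps\|_X+\eps^{1/2}\|p_\eps\|_{1/2}\le C\|w\|_{1/2}.
\end{equation}
\end{lem}
\begin{proof}
We have $|K+\eps\mu|\le C\jx$ and $\Rea(K+\eps\mu)\ge c\eps\jx$. So the form $\int(K+\eps\mu)\hat p\,\overline{\hat q}\,\rd\xi$ is continuous and coercive on $\tH^{1/2}(\Gamma)$, and the Lax--Milgram lemma applies. Taking $q=p_\eps$ gives
\[
\int(\Rea K+\eps\Rea\mu)|\hat p_\eps|^2\,\rd\xi=\Rea\langle w,p_\eps\rangle\le\|w\|_{1/2}\|p_\eps\|_X .
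\]
The assertions follow from this and \eqref{eq:ReK}.
\end{proof}

\section{Analysis of the Kutta condition}\label{sec:kutta}
Near a trailing edge, the factor $\eps^{1/2}$ in \eqref{eq:regbound} can be removed.

\begin{lem}\label{lem:trailing}
Let $B$ be the ball of a trailing point and let $\chi\in\scrD(B)$. Then $\|\chi p_\eps\|_{1/2}\le C\|w\|_{1/2}$ for all sufficiently small $\eps$.
\end{lem}
\begin{proof}
Extend $w$ to $\R^d$ with the same norm, and put $q:=\chi p_\eps$. Apply the differential operator $s$ to \eqref{eq:reg} and multiply by $\chi$. This gives
\begin{equation}\label{eq:local}
(1+\eps s)\mu q=F\ \text{ in }\Gamma,\qquad F:=\chi sw+[\mu,\chi]p_\eps+\eps[s\mu,\chi]p_\eps .
\end{equation}
By \eqref{eq:comm} and \eqref{eq:regbound},
\[
\|F\|_{-1/2}\le C\big(\|w\|_{1/2}+\|p_\eps\|_{-1/2}+\eps\|p_\eps\|_{1/2}\big)\le C\|w\|_{1/2}.
\]
Choose $q_j\in\scrD(\Gamma\cap B)$ converging to $q$ in $H^{1/2}$. With $\delta$ as in Definition \ref{def:edges}, the upstream average $(R_h')^*q_j$ belongs to $\scrD(\Gamma)$, so we may test \eqref{eq:local} with it. The symbol $sR_h'$ is bounded, so we may then let $j\to\infty$. Using the last bound in \eqref{eq:Rbounds} we obtain, for fixed $\eps$,
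\[
\int(1+\eps s)\mu R_h\,|\hat q|^2\,\rd\xi=\langle F,q\rangle+o(1),\qquad h\to0 .
\]
Since $\Rea(\mu s)=\sigma\Rea\mu-\tau\Ima\mu\ge-C\jx$, we have
\[
\Rea(s\mu R_h)=\frac{\Rea(\mu s)+h|s|^2\Rea\mu}{|1+hs|^2}\ge-C\jx .
\]
Take real parts and use dominated convergence for the term $\mu R_h$. The result is $(c-C\eps)\|q\|_{1/2}^2\le\|F\|_{-1/2}\|q\|_{1/2}$.
\end{proof}

\begin{prop}\label{prop:exist}
Let $\mu$ be admissible. The family $p_\eps$ has weak limit points in $X$ as $\eps\to0$. Each of them belongs to $\cK$, solves $Kp=w$ in $\Gamma$, and satisfies \eqref{eq:energy}. Moreover $\|p\|_X+\|\chi p\|_{1/2}\le C\|w\|_{1/2}$ for $\chi$ as in Lemma \ref{lem:trailing}.
\end{prop}
\begin{proof}
By \eqref{eq:regbound}, limit points exist and $\eps\mu p_\eps\to0$ in $H^{-1/2}$. Hence $Kp=w$ in $\Gamma$. By Lemma \ref{lem:trailing}, $\chi p_\eps$ is bounded in $\tH^{1/2}(\Gamma)$, so $\chi p$ lies in that space. The inequalities follow by weak lower semicontinuity.
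\end{proof}

For the symbol \eqref{eq:symbols}, the inequalities \eqref{eq:energy} and \eqref{eq:lower} give
\begin{equation}\label{eq:passive}
\sigma\|p\|_{-1/2,\sigma}^2\le\Rea\langle w,p\rangle ,
\end{equation}
and hence \eqref{eq:bound}. This proves Theorem \ref{thm:exist} apart from its last sentence, which is proved in \S\ref{sec:tips}. For uniqueness we average downstream.

\begin{lem}\label{lem:unique}
Suppose that $\Gamma$ has no tips, that $p\in\cK$, and that $|\langle Kp,q\rangle|\le\alpha\|q\|_X$ for all $q\in\scrD(\Gamma)$. Then
\[
\int\Rea K\,|\hat p|^2\,\rd\xi\le\alpha\|p\|_X .
\]
\end{lem}
\begin{proof}
Write $R_hp=q_h+e_h$ as in Lemma \ref{lem:average}, with $\theta=1$. Since $K\overline{R_h}=(K+h\mu)/|1+hs|^2$, and since the hypothesis extends by density to $q\in\tH^{1/2}(\Gamma)$,
\begin{equation}\label{eq:suction}
\begin{aligned}
\int\frac{\Rea K+h\Rea\mu}{|1+hs|^2}\,|\hat p|^2\,\rd\xi
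&=\Rea\langle Kp,q_h+e_h\rangle\\
&\le\alpha\|p\|_X+\big(\alpha+\|Kp\|_{-1/2}\big)\|e_h\|_{1/2}.
\end{aligned}
\end{equation}
Discard the non-negative term $h\Rea\mu$ and let $h\to0$.
\end{proof}

Taking $\alpha=0$ proves Theorem \ref{thm:notips} for $\sigma>0$.

\section{Wings with tips}\label{sec:tips}
At a tip neither average preserves the support. We remove the streamlines through the tips by a maximum principle, which holds for a lower-order modification of $\mu$.

Let $\beta:=(1-M^2)^{1/2}$ and $\kappa:=\lambda M/\beta^2$. Then $\mu^2=\beta^2(\xi_1+\ri\kappa)^2+\xi_2^2+\lambda^2/\beta^2$, with $\xi_2$ omitted if $d=1$. For a large constant $m>0$, define
\[
\mu_0:=\big(\beta^2(\xi_1+\ri\kappa)^2+\xi_2^2+m^2\big)^{1/2},\quad K_0:=\frac{\mu_0}{s},\quad
\Lambda:=(\beta^2\xi_1^2+\xi_2^2+m^2)^{1/2}.
\]
Put $\xi':=\xi_1-\Ima\kappa$ and $a_0:=\Rea\mu_0$. Then
\[
a_0^2\ge\beta^2\xi'^2+\xi_2^2+m^2-\beta^2(\Rea\kappa)^2,\qquad \Ima\mu_0=\sigma M\xi'/a_0,
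\]
and $\Rea(\mu_0\bar s)=\sigma(a_0^2+M\xi'\tau)/a_0$. As $\tau=M\xi'+\omega/\beta^2$, the product $M\xi'\tau$ is bounded below. We can therefore fix $m$ so that $\mu_0$ is admissible. Since $\mu^2-\mu_0^2$ is constant, $|\mu-\mu_0|\le C\jx^{-1}$, and so
\begin{equation}\label{eq:diff}
\mu-\mu_0:\ H^{1/2}(\R^d)\to H^{3/2}(\R^d)\subset L^\infty(\R^d)\quad\text{is bounded.}
\end{equation}

Fix a half-space $\{x_1\ge x_0\}$ containing $\Gamma$. For $g\in H^{1/2}$ supported there, put $g^\flat:=\re^{-\kappa x_1}g$. Then $\|g^\flat\|_{1/2}\le C\|g\|_{1/2}$, and
\begin{equation}\label{eq:conj}
\re^{-\kappa x_1}\mu_0g=\Lambda g^\flat,\qquad (R_\eps g)^\flat=R_\eps^\flat g^\flat,
\end{equation}
where $R_\eps^\flat$ is \eqref{eq:R} with $\lambda$ replaced by $\lambda/\beta^2$. The first identity follows for test functions by shifting the $\xi_1$ contour through a strip in which $\Rea\mu_0^2>0$, and in general by density. Let $R_\eps^+$ be \eqref{eq:R} with $\lambda$ replaced by $\sigma/\beta^2$. Its kernel is positive, with mass $(1+\eps\sigma/\beta^2)^{-1}<1$, and $|R_\eps^\flat g|\le R_\eps^+|g|$.

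A potential $\gamma$ vanishes for $x_1<x_0$, and downstream of the wing it equals $\re^{-\lambda x_1/M}$ times a function independent of $x_1$. Hence $\gamma$ is bounded if and only if $\gamma^\flat$ is.

We give $H^{1/2}(\R^d)$ the equivalent norm $\|g\|_\Lambda:=\langle\Lambda g,g\rangle^{1/2}$. By \cite[\S7.12]{LL} and a rescaling of $x_1$,
\begin{equation}\label{eq:kernel}
\|g\|_\Lambda^2=m\|g\|_0^2+\iint J(x-y)|g(x)-g(y)|^2\,\rd x\,\rd y,
\end{equation}
where $J\ge0$ decays exponentially. In particular $\|\,|g|\,\|_\Lambda\le\|g\|_\Lambda$. Let $P$ be the orthogonal projection onto the complement of $\tH^{1/2}(\Gamma)$ for this norm. Thus $Pg-g\in\tH^{1/2}(\Gamma)$ and $\Lambda Pg=0$ in $\Gamma$. For $f\in L^\infty(\Gamma)$, let $Gf\in\tH^{1/2}(\Gamma)$ solve $\Lambda Gf=f$ in $\Gamma$. Both $P$ and $G$ commute with complex conjugation. The next lemma is the usual weak maximum principle.

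\begin{lem}\label{lem:mp}
Let $v\ge0$ be smooth and bounded, with bounded derivatives. If $g\in H^{1/2}(\R^d)$ and $f\in L^\infty(\Gamma)$ are real, $g\le v$ in $\R^d$, and $f\le\Lambda v$ in $\Gamma$, then $Pg+Gf\le v$. In particular, $P$ preserves positivity.
\end{lem}
\begin{proof}
Let $u:=Pg+Gf$. Then $0\le(u-v)_+\le(u-g)_+\in\tH^{1/2}(\Gamma)$. So $(u-v)_+$ has bounded support, lies in $H^{1/2}$, and belongs to $\tH^{1/2}(\Gamma)$, because that space is a lattice ideal in $H^{1/2}$. By \eqref{eq:kernel},
\[
m\|(u-v)_+\|_0^2\le\langle\Lambda(u-v),(u-v)_+\rangle\le0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bounded}
If $w$ is bounded, the solutions given by Proposition \ref{prop:exist} have bounded potential, both for $\mu$ and for $\mu_0$.
\end{lem}
\begin{proof}
Let $\gamma_\eps:=s^{-1}p_\eps$ and $\eta:=\gamma_\eps+\eps p_\eps$. Then $\gamma_\eps=R_\eps\eta$, and $\|\eta\|_{1/2}\le C\|w\|_{1/2}$ by \eqref{eq:regbound}. Equation \eqref{eq:reg} reads $\mu\eta=w$, or $\mu_0\eta=w$, in $\Gamma$. In either case, \eqref{eq:diff} and \eqref{eq:conj} show that $f:=(\Lambda\eta^\flat)|_\Gamma$ is bounded in $L^\infty(\Gamma)$ uniformly in $\eps$.

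Since $\eta^\flat-R_\eps^\flat\eta^\flat=\eps p_\eps^\flat\in\tH^{1/2}(\Gamma)$, the function $\eta^\flat$ is a fixed point of $g\mapsto PR_\eps^\flat g+Gf$. This map is a strict contraction for $\|\cdot\|_\Lambda$. Let $v$ be the constant $\|f\|_\infty/m$, so that $\Lambda v=\|f\|_\infty$. Lemma \ref{lem:mp}, applied to the real parts of all unimodular multiples, shows that the map preserves the closed set $\{g:|g|\le v\}$. Hence $|\eta^\flat|\le v$, and so $|\gamma_\eps^\flat|\le v$. This uniform bound passes to weak limits.
\end{proof}

The proof of Theorem \ref{thm:exist} is now complete.

\begin{lem}\label{lem:model}
Suppose that the tips are negligible. If $p\in\cK$ has bounded potential $\gamma$ and $K_0p=0$ in $\Gamma$, then $p=0$.
\end{lem}
\begin{proof}
Let $g:=\gamma^\flat$. This function is bounded, and $g=Pg$ by \eqref{eq:conj}.

We first construct a barrier. Among the real $v\in H^{1/2}(\R)$ with $v\ge\|g\|_\infty$ on a given neighbourhood of $E$, minimise $\int(m^2+\xi_2^2)^{1/2}|\hat v|^2\,\rd\xi_2$. The minimiser is non-negative, and its variational inequality gives $(m^2-\partial_2^2)^{1/2}v\ge0$. After mollification we have a smooth function $v(x_2)\ge0$, bounded with all its derivatives, such that $\Lambda v\ge0$ and $v\ge\|g\|_\infty$ near $E$. Since the tips are negligible, $\|v\|_{L^2(\R)}$ can be made as small as we wish. It therefore suffices to show that $|g|\le v$.

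Choose a smooth $\theta(x_2)\in[0,1]$ that vanishes near $E$ and equals $1$ wherever $v<\|g\|_\infty$. Since $\theta$ commutes with $R_\eps$, and $\gamma=R_\eps\gamma+\eps R_\eps p$,
\[
\gamma=(1-\theta)\gamma+\theta R_\eps\gamma+\eps R_\eps(\theta p).
\]
Write $R_\eps(\theta p)=q_\eps+e_\eps$ as in Lemma \ref{lem:average}. As $Pq_\eps^\flat=0$, we obtain
\begin{equation}\label{eq:fixed}
g=P\big[(1-\theta)g+\theta R_\eps^\flat g+\eps e_\eps^\flat\big].
\end{equation}
Suppose that $|g|\le v+k$, where $0\le k\in H^{1/2}(\R^2)$. We have $R_\eps^+v\le v$, since $v$ does not depend on $x_1$. The bracket in \eqref{eq:fixed} thus has modulus at most $v+R_\eps^+k+\eps|e_\eps^\flat|$. By Lemma \ref{lem:mp},
\[
|g|\le v+Tk,\qquad Tk:=P\big(R_\eps^+k+\eps|e_\eps^\flat|\big)\ge0 .
\]
Start from $k=|g|$ and iterate. The map $T$ is a contraction for $\|\cdot\|_\Lambda$ with ratio $(1+\eps\sigma/\beta^2)^{-1}$. Its fixed point $k_\eps$ therefore satisfies
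\[
|g|\le v+k_\eps,\qquad \|k_\eps\|_\Lambda\le(\eps+\beta^2/\sigma)\|e_\eps^\flat\|_\Lambda .
\]
The last quantity tends to zero with $\eps$, so $|g|\le v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tips}]
Existence and the bound in $X$ have been proved. Let $p$ solve problem $\sL''$ with $w=0$. Then $K_0p=w'$ in $\Gamma$, where $w':=(\mu_0-\mu)\gamma$ lies in $H^{1/2}\cap L^\infty$ by \eqref{eq:diff}. Proposition \ref{prop:exist} and Lemma \ref{lem:bounded} provide a solution of this equation in $\cK$ that has bounded potential and satisfies the energy inequality for $K_0$. By Lemma \ref{lem:model}, that solution is $p$. Therefore
\[
\int\Rea K_0\,|\hat p|^2\,\rd\xi\le\Rea\langle w',p\rangle=\int\Rea(K_0-K)\,|\hat p|^2\,\rd\xi ,
\]
and $p=0$ by \eqref{eq:ReK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
By uniqueness, $p_\eps\rightharpoonup\cS_\lambda w$ for bounded $w$. By density and \eqref{eq:regbound}, this holds for all $w\in H^{1/2}(\Gamma)$. Each $p_\eps$ is holomorphic in $\lambda$. The right side of \eqref{eq:lower} increases with $\sigma$, so for fixed $\sigma$ the bound \eqref{eq:bound} holds for $p_\eps$ throughout $\Rea\lambda\ge\sigma$. By Vitali's theorem, $\cS_\lambda:H^{1/2}(\Gamma)\to\tH^{-1/2}(\Gamma)$ is holomorphic, and it obeys the same bound. The Paley--Wiener and Plancherel theorems give the rest.
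\end{proof}

\section{Harmonic oscillations}\label{sec:harmonic}
Suppose that $\Gamma$ has no tips. Fix $\omega\ne0$, and let $\lambda=\sigma+\ri\omega$ with $0\le\sigma\le1$. At $\sigma=0$ the wake does not decay. As in \cite[\S5]{CWH}, we truncate the kernel beyond the diameter $L:=\diam\Gamma$.

Choose $\rho\in\scrD(\R^d)$ equal to $1$ on so large a ball that $\mu^\sharp_\lambda:=(1-\rho)\mu$ is a standard symbol of order one, and $\partial_\sigma\mu^\sharp_\lambda$ a symbol of order zero, uniformly for $0\le\sigma\le1$. Let $\zeta(x_1)$ be smooth, equal to $1$ for $x_1\le L+1$ and to $0$ for $x_1\ge L+2$. Let $r_\lambda$ be convolution in $x_1$ with $M^{-1}\zeta\,\re^{-\lambda x_1/M}1_{x_1>0}$.

\begin{lem}\label{lem:trunc}
There are $k_\lambda\in C^\infty(\{|x|<L+1\})$, depending continuously on $\sigma\in[0,1]$, such that
\begin{equation}\label{eq:trunc}
K_\lambda p=\mu_\lambda^\sharp r_\lambda p+k_\lambda*p\quad\text{in }\Gamma,\qquad p\in X .
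\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $|\langle(K_\lambda-K_{\ri\omega})p,q\rangle|\le o(1)\|p\|_X\|q\|_X$ as $\sigma\to0$, uniformly in $p\in X$ and $q\in\scrD(\Gamma)$;
\item the operator $\mathcal Bp:=\big(K_{1+\ri\omega}p-\re^{-x_1/M}K_{\ri\omega}(\re^{x_1/M}p)\big)|_\Gamma$ is bounded from $X$ to $H^{1/2}(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $K_\lambda-\mu^\sharp_\lambda r_\lambda=\rho K_\lambda+\mu^\sharp_\lambda(s^{-1}-r_\lambda)$. The symbol $\mu$ is continuous up to $\sigma=0$. It is smooth near the zeros of $s$, where $\mu^2=|\xi|^2\ge\omega^2/M^2$. So $\rho K_\lambda$ is a compactly supported distribution, continuous in $\sigma\in[0,1]$, and its kernel is smooth. The kernel of $s^{-1}-r_\lambda$ is a bounded density on the part $x_1\ge L+1$ of the $x_1$-axis. The kernel of $\mu^\sharp_\lambda$ is smooth and rapidly decreasing away from the origin. The convolution of these two kernels is therefore smooth in $|x|<L+1$ and continuous in $\sigma$. This proves \eqref{eq:trunc}, including the existence of the limit at $\sigma=0$.

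Integration by parts gives $|r_\lambda|\le C\jo^{-1}$ and $|\partial_\sigma r_\lambda|\le C\jo^{-2}$, uniformly in $\sigma$. Hence $|\partial_\sigma(\mu^\sharp_\lambda r_\lambda)|\le C\jx\jo^{-2}$, which gives (i).

For (ii), let $\gamma$ be the potential of $p$ for the parameter $1+\ri\omega$. Near $\overline\Gamma$ we have $r_{\ri\omega}(\re^{x_1/M}p)=\re^{x_1/M}\gamma$. Let $\chi\in\scrD(\R^d)$ equal $\re^{x_1/M}$ near $\overline\Gamma$. Up to smoothing operators, $K_{\ri\omega}(\re^{x_1/M}p)$ then agrees in $\Gamma$ with
\[
\mu^\sharp_{\ri\omega}(\chi\gamma)=\chi K_{1+\ri\omega}p+\chi(\mu^\sharp_{\ri\omega}-\mu_{1+\ri\omega})\gamma+[\mu^\sharp_{\ri\omega},\chi]\gamma .
\]
The symbol $\mu^\sharp_{\ri\omega}-\mu_{1+\ri\omega}$ is bounded. By this and \eqref{eq:comm}, the last two terms are bounded in $H^{1/2}$ by $C\|\gamma\|_{1/2}$.
\end{proof}

\begin{lem}\label{lem:compact}
For $\sigma>0$ the operator $\cS_\lambda:H^{1/2}(\Gamma)\to X$ is compact.
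\end{lem}
\begin{proof}
Let $p=\cS_\lambda w$. Use \eqref{eq:suction} with $\alpha=\|w\|_{1/2}$, this time keeping the term $h\Rea\mu$. By \eqref{eq:eh} and Proposition \ref{prop:exist}, the right side is at most $C\|w\|_{1/2}^2$. Hence
\[
\int_{|s|>1/h}\jx|\hat\gamma|^2\,\rd\xi\le Ch\|w\|_{1/2}^2,\qquad 0<h\le1 .
\]
Summing over dyadic $h$, and using $|s|\le C\jx$, we obtain
\[
\|p\|_{-1/4}^2\le C\int\jx|s|^{1/2}|\hat\gamma|^2\,\rd\xi\le C\|w\|_{1/2}^2 .
\]
By Rellich's theorem, $\cS_\lambda$ is compact into $\tH^{-1/2}(\Gamma)$. Compactness into $X$ follows, since $\|p\|_X^2\le C\|w\|_{1/2}\|p\|_{-1/2}$ by \eqref{eq:energy} and \eqref{eq:ReK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notips} for $\sigma=0$]
Let $p\in\cK$ satisfy $K_{\ri\omega}p=0$ in $\Gamma$. Lemmas \ref{lem:trunc}(i) and \ref{lem:unique} give
\[
\int\Rea K_{\sigma+\ri\omega}\,|\hat p|^2\,\rd\xi\to0\qquad\text{as }\sigma\downarrow0 .
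\]
The open set $\{|\xi|<|\tau|\}$ contains $\xi=0$, and on it $K_{\sigma+\ri\omega}\to(1-|\xi|^2/\tau^2)^{1/2}>0$. By Fatou's lemma $\hat p$ vanishes there. Since $\hat p$ is entire, $p=0$.

Now put $p':=\re^{-x_1/M}p$. By Lemma \ref{lem:trunc}(ii), $p$ solves problem $\sL'$ at $\lambda=\ri\omega$ if and only if $p'\in X$ satisfies
\[
(I-\cS_{1+\ri\omega}\mathcal B)\,p'=\cS_{1+\ri\omega}(\re^{-x_1/M}w).
\]
The operator on the left is a compact perturbation of the identity by Lemma \ref{lem:compact}, and we have just shown that it is injective. It therefore has a bounded inverse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:possio}]
Here $X=\tH^{-1/2}(\Gamma)$, which contains $L^r(\Gamma)$ for every $r>1$. Let $H$ be the Hilbert transform, with symbol $-\ri\sgn\xi$, so that $\partial_xH$ has symbol $|\xi|$. We use the classical fact that $\partial_xH:\tH^t(\Gamma)\to H^{t-1}(\Gamma)$ is an isomorphism for $0<t<1$ (see, e.g., \cite{WS}).

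Let $p\in X$ be any solution of problem $\sL$. Since $K=-\ri(\beta/M)\sgn\xi+O(|\xi|^{-1})$ at infinity, $(Hp)|_\Gamma\in H^{1/2}(\Gamma)$. So there is a $p_0\in\tH^{1/2}(\Gamma)$ such that $H(p-p_0)$ is constant on $\Gamma$.

On $\Gamma$, the Hilbert transform of $(1-x^2)^{-1/2}$ is zero and that of $x(1-x^2)^{-1/2}$ is a non-zero constant. Subtracting a combination of these two functions from $p-p_0$ leaves a remainder whose mean is zero and whose Hilbert transform vanishes on $\Gamma$. The primitive of the remainder lies in $\tH^{1/2}(\Gamma)$ and is annihilated by $\partial_xH$ in $\Gamma$, so it is zero. Thus
\[
p=p_0+c_L\sqrt{\frac{1-x}{1+x}}+c_T\sqrt{\frac{1+x}{1-x}}\quad\text{on }\Gamma .
\]
Both membership of $\cK$ and square integrability near $x=1$ are equivalent to $c_T=0$, so Theorem \ref{thm:notips} applies. Finally, this formula shows that $p\in H^{t-1}(\R)$ for every $t<1$. If $w\in H^t(\Gamma)$ with $1/2<t<1$, it follows that $(Hp)|_\Gamma\in H^t(\Gamma)$. Then $p_0\in\tH^t(\Gamma)$ is continuous and vanishes at $x=1$.
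\end{proof}

\section{Flexible wings}\label{sec:plate}
We now let the wing deform under the pressure. Let $V$ be a Hilbert space that is continuously embedded in $H^{3/2}(\Gamma)$ and dense in $L^2(\Gamma)$, and let $\mathcal E:V\to V^*$ be its Riesz map. The main example is a cantilevered Kirchhoff plate on a Lipschitz domain. There $V$ consists of the $H^2(\Gamma)$ functions clamped along the root, normed by the bending energy, and the other edges are free.

With the physical constants normalised, the system is \eqref{eq:pde} together with
\[
\partial_t^2u+\mathcal Eu=p,\qquad w=-(\partial_t+M\partial_1)u .
\]
Let $U^+:=\{z>0\}$, $\psi:=(\partial_t+M\partial_1)\phi$ and $v:=\partial_tu$. On the energy space
\[
\cH:=H^1(U^+)\times L^2(U^+)\times V\times L^2(\Gamma)
\]
the system becomes $\partial_ty=Ay$, where $y=(\phi,\psi,u,v)$ and
\[
Ay:=(f_1,\,f_2,\,v,\,p-\mathcal Eu),\qquad f_1:=\psi-M\partial_1\phi,\qquad f_2:=\Delta\phi-M\partial_1\psi .
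\]
Suppose that $f_1\in H^1(U^+)$ and $f_2\in L^2(U^+)$. Then $\hat\phi(\xi,\cdot)\in H^2(0,\infty)$ and $\hat\psi(\xi,\cdot)\in H^1(0,\infty)$ for almost every $\xi$, which defines the traces $p:=\psi|_{z=0}$ and $N:=\partial_z\phi|_{z=0}$. Also $N\in H^{-1/2}(\R^d)$, since $\Delta\phi-M^2\partial_1^2\phi\in L^2(U^+)$. We set
\[
D(A):=\{y\in\cH:\ Ay\in\cH,\ \ p\in\cK,\ \ N=v+M\partial_1u\text{ in }\Gamma\}.
\]

\begin{thm}\label{thm:plate}
If $\Gamma$ has no tips, then $A$ is closable and its closure generates a strongly continuous semigroup on $\cH$.
\end{thm}
\begin{proof}
By the Lumer--Phillips theorem it suffices to show that $D(A)$ is dense, that $A-C$ is dissipative in an equivalent Hilbert norm, and that $\lambda-A$ has dense range for large real $\lambda$.

\emph{Density.} Take $u,v\in V$ with $\mathcal Eu\in L^2(\Gamma)$, take $\psi\in\scrD(U^+)$, and take $\phi\in H^2(U^+)$ with $N=v+M\partial_1u$ in $\Gamma$. Then $p=0$ and $y\in D(A)$. Such $y$ are dense, because the $H^2$ functions with a prescribed normal derivative are dense in $H^1(U^+)$.

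\emph{Dissipativity.} Let $y\in D(A)$. We use $R_h$ with $\lambda=0$, so that $\tau=M\xi_1$. Green's formula in $z$, applied to $\hat\phi$ and $R_h\hat\psi$, gives
\begin{align*}
-\Rea\langle N,R_hp\rangle={}&\iint\frac{h\tau^2}{1+h^2\tau^2}\big(|\widehat{\nabla\phi}|^2-|\hat\psi|^2\big)\,\rd z\,\rd\xi\\
&+\Rea(\nabla\phi,\nabla R_hf_1)+\Rea(f_2,R_h\psi).
\end{align*}
Since $\psi=M\partial_1\phi+f_1$, we have $|\hat\psi|^2\le|\widehat{\nabla\phi}|^2+\beta^{-2}|\hat f_1|^2$. The double integral is therefore at least $-Ch\|f_1\|_{H^1}^2$. By Lemma \ref{lem:average}, $\langle N,R_hp\rangle\to\langle v+M\partial_1u,p\rangle$ as $h\to0$. Hence
\[
\Rea(\nabla f_1,\nabla\phi)+\Rea(f_2,\psi)\le-\Rea\langle v+M\partial_1u,p\rangle .
\]
The plate components contribute $\Rea\langle p,v\rangle$ to $\Rea(Ay,y)_\cH$, and $\Rea(f_1,\phi)=\Rea(\psi,\phi)$. Thus
\begin{equation}\label{eq:diss}
\Rea(Ay,y)_\cH\le\|y\|_\cH^2+C\|y\|_\cH\|p\|_{-1/2}.
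\end{equation}
To absorb the last term, define
\[
Q(y):=\Rea\iint b\,\hat\psi\,\overline{\partial_z\hat\phi}\,\rd z\,\rd\xi,\qquad b:=\jx^{-1}\re^{-\jx z}.
\]
As $|Q(y)|\le\frac12\|y\|_\cH^2$, the form $\|y\|_\cH^2+Q(y)$ defines an equivalent Hilbert norm. In the derivative of $Q$ at $y$ in the direction $Ay$, the terms containing $M$ cancel. What remains is
\[
\frac12\iint b\,\partial_z\big(|\partial_z\hat\phi|^2+|\hat\psi|^2-|\xi|^2|\hat\phi|^2\big)\,\rd z\,\rd\xi\le-\frac12\|p\|_{-1/2}^2+C\|y\|_\cH^2 .
\]
Here we integrated by parts and used $|\partial_zb|\le1$ and the $H^{1/2}$ trace bound for $\phi$. With \eqref{eq:diss} and Young's inequality, this shows that $A-C$ is dissipative in the new norm.

\emph{Range.} Let $\lambda\ge1$ be real. We solve $(\lambda-A)y=(g_1,g_2,g_3,g_4)$ for the dense set of data in which $\hat g_1$ and $\hat g_2$ vanish for large $|\xi|$. For each $\xi$ the operator $\mu^2-\partial_z^2:H_0^1(0,\infty)\to H^{-1}(0,\infty)$ is invertible, uniformly for bounded $\xi$. So there is a $\psi_0\in H_0^1(U^+)$ with $(s^2-\Delta)\psi_0=sg_2+\Delta g_1$. Put $\phi_0:=s^{-1}(\psi_0+g_1)$. The pair $(\phi_0,\psi_0)$ solves the two flow equations, and $N_0:=\partial_z\phi_0|_{z=0}$ is band-limited and lies in $H^{1/2}(\R^d)$.

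For any $p\in\cK$, the functions
\[
\hat\phi=\hat\phi_0+s^{-1}\hat p\,\re^{-\mu z},\qquad \hat\psi=\hat\psi_0+\hat p\,\re^{-\mu z}
\]
also solve the flow equations, have finite energy, and give $N=N_0-Kp$. Set $v=\lambda u-g_3$ and $p=\cS_\lambda(N_0+g_3-su)$, so that the boundary condition holds. It remains to find $u\in V$ with
\begin{equation}\label{eq:plate}
\lambda^2u+\mathcal Eu+\cS_\lambda(su)=g_4+\lambda g_3+\cS_\lambda(N_0+g_3)\quad\text{in }V^* .
\end{equation}
Let $q:=\cS_\lambda(su)$. Since $\lambda u=su-M\partial_1u$, inequality \eqref{eq:passive} gives
\[
\lambda\Rea\langle q,u\rangle\ge\lambda\|q\|_{-1/2,\lambda}^2-\|q\|_{-1/2,\lambda}\|\partial_1u\|_{1/2,\lambda}
\ge-\frac{\|\partial_1u\|_{1/2,\lambda}^2}{4\lambda}\ge-\frac14\|\partial_1u\|_{1/2}^2 .
\]
As $\|\partial_1u\|_{1/2}\le C\|u\|_V$ with $C$ independent of $\lambda$, the left side of \eqref{eq:plate} is coercive on $V$ for large $\lambda$. The Lax--Milgram lemma completes the proof.
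\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} E.~Albano and W.~P.~Rodden, A doublet-lattice method for calculating lift distributions on oscillating surfaces in subsonic flows, \emph{AIAA J.}, 7 (1969), pp.~279--285.
\bibitem{Ba03} A.~V.~Balakrishnan, Possio integral equation of aeroelasticity theory, \emph{J. Aerosp. Eng.}, 16 (2003), pp.~139--154.
\bibitem{Ba12} A.~V.~Balakrishnan, \emph{Aeroelasticity: The Continuum Theory}, Springer, 2012.
\bibitem{BS} A.~V.~Balakrishnan and M.~A.~Shubov, Reduction of boundary value problem to Possio integral equation in theoretical aeroelasticity, \emph{J. Appl. Math.}, 2008.
\bibitem{CWH} S.~N.~Chandler-Wilde and D.~P.~Hewett, Acoustic scattering by fractal screens: mathematical formulations and wavenumber-explicit continuity and coercivity estimates, arXiv preprint, 2014.
\bibitem{CDLW} I.~Chueshov, E.~H.~Dowell, I.~Lasiecka and J.~T.~Webster, Mathematical aeroelasticity: a survey, \emph{Math. Eng. Sci. Aerosp.}, 7 (2016).
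\bibitem{CLW} I.~Chueshov, I.~Lasiecka and J.~T.~Webster, Evolution semigroups in supersonic flow-plate interactions, \emph{J. Differential Equations}, 254 (2013), pp.~1741--1773.
\bibitem{DML} G.~Dal Maso and C.~J.~Larsen, Existence for wave equations on domains with arbitrary growing cracks, \emph{Rend. Lincei Mat. Appl.}, 22 (2011), pp.~387--408.
\bibitem{Ga} I.~E.~Garrick, Propulsion of a flapping and oscillating airfoil, NACA Report 567, 1936.
\bibitem{HD90} T.~Ha-Duong, On the transient acoustic scattering by a flat object, \emph{Japan J. Appl. Math.}, 7 (1990), pp.~489--513.
\bibitem{HD92} T.~Ha-Duong, On the boundary integral equations for the crack opening displacement of flat cracks, \emph{Integral Equations Operator Theory}, 15 (1992), pp.~427--453.
\bibitem{Ku} H.~G.~K\"ussner, Allgemeine Tragfl\"achentheorie, \emph{Luftfahrtforschung}, 17 (1940), pp.~370--378.
\bibitem{LW} I.~Lasiecka and J.~T.~Webster, Nonlinear plates interacting with a subsonic, inviscid flow via Kutta--Joukowski interface conditions, \emph{Nonlinear Anal. Real World Appl.}, 17 (2014), pp.~171--191.
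\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., AMS, 2001.
\bibitem{Pol} P.~L.~Polyakov, Solvability of the generalized Possio equation in 2D subsonic aeroelasticity, \emph{Comput. Methods Funct. Theory}, 7 (2007), pp.~55--76.
\bibitem{Po} C.~Possio, L'azione aerodinamica sul profilo oscillante in un fluido compressibile a velocit\`a iposonora, \emph{L'Aerotecnica}, 18 (1938), pp.~441--458.
\bibitem{Sh} M.~A.~Shubov, Solvability of reduced Possio integral equation in theoretical aeroelasticity, \emph{Adv. Differential Equations}, 15 (2010), pp.~801--828.
\bibitem{WS} W.~L.~Wendland and E.~P.~Stephan, A hypersingular boundary integral method for two-dimensional screen and crack problems, \emph{Arch. Rational Mech. Anal.}, 112 (1990), pp.~363--390.
\end{thebibliography}
\end{document}
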